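\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\usepackage{mathrsfs}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal error bounds for the gamma function and its reciprocal]{Asymptotically optimal error bounds\\ for the expansions of\\ the gamma function and its reciprocal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In (Nemes, Proc. Roy. Soc. Edinburgh Sect. A \textbf{145} (2015) 571--596), the remainders of the asymptotic expansions of the gamma function and its reciprocal were bounded, for $\Re(z)>0$, by the first two neglected terms times a factor that becomes infinite on the imaginary axis. We show that, throughout the cut plane, each remainder is exactly the sum of these two terms multiplied by averages of Dingle's basic terminant. The resulting bounds contain those of Nemes and stay finite on and beyond the Stokes lines. Uniformly over all rays of the closed right half-plane, they give the best possible factor for the $N$th remainder up to an additive error $\mathcal{O}(N^{-1/2})$. A new inequality for the terminant also reduces the factor $\sqrt{N}+\frac12$ in Boyd's bound to $\sqrt{\pi(N+7)/8}$, where $\pi/8$ is best possible. Finally, we prove the case $N=1$ of that bound, which Nemes left open.
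\end{abstract}
\maketitle

\section{Introduction}

The scaled gamma function
\[
\Gamma^\ast(z)=\frac{\Gamma(z)}{\sqrt{2\pi}\,z^{z-\frac12}e^{-z}},\qquad |\arg z|<\pi,
\]
and its reciprocal have classical large-$z$ expansions in terms of the Stirling coefficients
\[
\gamma_0=1,\quad \gamma_1=-\frac1{12},\quad \gamma_2=\frac1{288},\quad \gamma_3=\frac{139}{51840},\quad \gamma_4=-\frac{571}{2488320},\quad\ldots.
\]
For $N\ge1$ we write these expansions as
\[
\Gamma^\ast(z)=\sum_{n=0}^{N-1}(-1)^n\frac{\gamma_n}{z^n}+R_N(z)\quad\text{and}\quad
\frac1{\Gamma^\ast(z)}=\sum_{n=0}^{N-1}\frac{\gamma_n}{z^n}+\widetilde R_N(z).
\]
Both remainders are $\mathcal{O}(|z|^{-N})$ as $z\to\infty$ in closed subsectors of the cut plane. Throughout, $z\neq0$ and $\theta=\arg z$.

The first simple bounds for $R_N(z)$ are due to Boyd \cite{Boyd}. Near the imaginary axis, his estimate reads
\begin{equation}\label{boyd}
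|R_N(z)|\le\frac{(1+\zeta(N))\Gamma(N)}{(2\pi)^{N+1}|z|^N}\left(\sqrt N+\frac12\right),\qquad|\theta|\le\frac\pi2,
\end{equation}
where $\zeta$ is the Riemann zeta function and $\zeta(1)$ is to be read as $3$. Boyd did not include a proof of \eqref{boyd}. Nemes \cite[Theorem 1.3]{Nemes} supplied one for both remainders when $N\ge2$, and left the case $N=1$ open. He also proved \cite[Theorem 1.2]{Nemes} that
\begin{equation}\label{nemes}
|R_N(z)|,\,|\widetilde R_N(z)|\le\left(\frac{|\gamma_N|}{|z|^N}+\frac{|\gamma_{N+1}|}{|z|^{N+1}}\right)\ell(\theta),\qquad
\ell(\theta)=\begin{cases}1&\text{if }|\theta|\le\frac\pi4,\\ |\csc(2\theta)|&\text{if }\frac\pi4<|\theta|<\frac\pi2.\end{cases}
\end{equation}
The factor $\ell(\theta)$ tends to infinity at the Stokes lines $\theta=\pm\frac\pi2$. On these lines, the method of \cite{Nemes} is to rotate a path of integration and take absolute values. For large $N$, it gives a factor asymptotic to $\frac12\sqrt{eN}$ in place of $\sqrt N+\frac12$. For estimates beyond the Stokes lines, see \cite[Appendix A]{NemesInc}.

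More is known about the series for $\log\Gamma(z)$. Its remainder is the first neglected term times an average of Dingle's basic terminant \cite{Dingle}, which is defined for $p>0$ by
\begin{equation}\label{Pi}
\Pi_p(w)=\frac1{\Gamma(p)}\int_0^{+\infty}\frac{t^{p-1}e^{-t}}{1+(t/w)^2}\,dt,\qquad|\arg w|<\frac\pi2,
\end{equation}
and is continued analytically to other values of $\arg w$. This leads to bounds that are asymptotically sharp on the Stokes lines; see Nemes \cite{NemesHur}, and also Paris and Wood \cite{ParisWood} and Brent \cite{Brent}. The Hankel and Bessel functions are treated in the same spirit in \cite{NemesBes}. The idea of bounding a remainder by the supremum of a terminant along a ray is taken from \cite{NemesBes,NemesHur}.

The purpose of this paper is to obtain such a representation for the gamma function itself and for its reciprocal, and to use it to find the best factor in \eqref{nemes} up to an error that tends to zero. The bound \eqref{nemes} rests on the non-negativity of $\Re\Gamma^\ast(is)$ and $-\Im\Gamma^\ast(is)$ for $s>0$. We prove that both functions, divided by $\sqrt s$, are in fact completely monotonic. This gives our main theorem.

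\begin{theorem}\label{thm1}
For each $n\ge1$ there is a probability measure $\mu_n$ on $(1,+\infty)$, given by \eqref{mu} below, such that the functions
\begin{equation}\label{Theta}
\Theta_n(z)=\int_1^{+\infty}\Pi_{n+\frac12}(2\pi zr)\,d\mu_n(r)
\end{equation}
satisfy
\begin{equation}\label{rep}
\begin{split}
R_N(z)&=(-1)^N\frac{\gamma_N}{z^N}\Theta_N(z)+(-1)^{N+1}\frac{\gamma_{N+1}}{z^{N+1}}\Theta_{N+1}(z),\\
\widetilde R_N(z)&=\frac{\gamma_N}{z^N}\Theta_N(z)+\frac{\gamma_{N+1}}{z^{N+1}}\Theta_{N+1}(z)
\end{split}
\end{equation}
for all $N\ge1$ and $|\arg z|<\pi$. Consequently, in the whole cut plane,
\begin{equation}\label{main}
|R_N(z)|,\,|\widetilde R_N(z)|\le\frac{|\gamma_N|}{|z|^N}\sup_{r\ge1}\left|\Pi_{N+\frac12}(2\pi zr)\right|+\frac{|\gamma_{N+1}|}{|z|^{N+1}}\sup_{r\ge1}\left|\Pi_{N+\frac32}(2\pi zr)\right|.
\end{equation}
\end{theorem}

The terminant increases to $1$ along the positive axis, so $\Pi_{n+\frac12}(2\pi z)<\Theta_n(z)<1$ for $z>0$. This sharpens \cite[Theorem 1.1]{Nemes}, where the lower bound is $0$. Our second theorem is an elementary form of \eqref{main}. We set $\ell(\pm\frac\pi2)=+\infty$.

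\begin{theorem}\label{thm2}
For $N\ge1$ and $|\theta|<\pi$, we have
\begin{equation}\label{explicit}
|R_N(z)|,\,|\widetilde R_N(z)|\le K_N(\theta)\frac{|\gamma_N|}{|z|^N}+K_{N+1}(\theta)\frac{|\gamma_{N+1}|}{|z|^{N+1}},
\end{equation}
where
\[
K_n(\theta)=\begin{cases}\min\left(\ell(\theta),\sqrt{\frac\pi8(n+4)}\right)&\text{if }|\theta|\le\frac\pi2,\\[1ex]
\sqrt{\frac\pi8(n+4)}+\sqrt{\frac\pi2\left(n+\frac12\right)}\,|\csc\theta|^{n+\frac12}&\text{if }\frac\pi2<|\theta|<\pi.\end{cases}
\]
\end{theorem}

To measure the sharpness of \eqref{main}, let $C_N(\theta)$ be the smallest number that can replace $\ell(\theta)$ in the bound \eqref{nemes} for $R_N(z)$ on the whole ray $\arg z=\theta$. Define $\widetilde C_N(\theta)$ likewise for $\widetilde R_N(z)$, and put
\[
M_p(\theta)=\sup_{r>0}\left|\Pi_p(re^{i\theta})\right|.
\]

\begin{theorem}\label{thm3}
There is an absolute constant $c_0$ such that
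\begin{equation}\label{optimal}
M_{N+\frac32}(\theta)-\frac{c_0}{\sqrt N}\le C_N(\theta),\,\widetilde C_N(\theta)\le M_{N+\frac32}(\theta)
\end{equation}
for all $N\ge1$ and $|\theta|\le\frac\pi2$. The right-hand side equals $1$ if $|\theta|\le\frac\pi4$, is strictly smaller than $\ell(\theta)$ if $\frac\pi4<|\theta|<\frac\pi2$, and is $\sqrt{\pi N/8}+\mathcal{O}(N^{-1/2})$ if $|\theta|=\frac\pi2$.
\end{theorem}

Thus \eqref{main} is strictly better than \eqref{nemes} for every $N$ on every ray with $|\theta|>\frac\pi4$. The next theorem gives the corresponding improvement of \eqref{boyd}.

\begin{theorem}\label{thm4}
Let $|\theta|\le\frac\pi2$. Then
\begin{equation}\label{oneterm}
|R_N(z)|,\,|\widetilde R_N(z)|\le\frac{(1+\zeta(N))\Gamma(N)}{(2\pi)^{N+1}|z|^N}\sqrt{\frac\pi8(N+7)}
\end{equation}
for $N\ge2$, and
\begin{equation}\label{None}
|R_1(z)|,\,|\widetilde R_1(z)|<\frac3{2\pi^2|z|}.
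\end{equation}
In the other direction, for every $N\ge1$ and $z=\frac{iN}{2\pi}$,
\begin{equation}\label{lower}
\max\left(|R_N(z)|,|\widetilde R_N(z)|\right)>\frac{2\Gamma(N)}{(2\pi)^{N+1}|z|^N}\sqrt{\frac\pi8\left(N-\frac16\right)}.
\end{equation}
\end{theorem}

The bound \eqref{oneterm} is smaller than \eqref{boyd} for every $N\ge2$. Its leading constant is $\sqrt{\pi/8}=0.626\ldots$, against $1$ in \eqref{boyd} and $\frac12\sqrt e=0.824\ldots$ for the rotation argument. By \eqref{lower}, it is optimal up to a factor $1+\mathcal{O}(1/N)$. The inequality \eqref{None} is the missing case $N=1$ of \eqref{boyd}, which is used, for instance, in \cite{Devroye}.

For half of the remainders, the two terms in \eqref{rep} have opposite signs on the positive axis. Our last theorem shows that one term then suffices in a sector of opening $\frac{2\pi}3$.

\begin{theorem}\label{thm5}
Let $N\geq1$ and $|\theta|\le\frac\pi3$. Then
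\[
|\widetilde R_N(z)|\le\ell(\theta)\frac{|\gamma_N|}{|z|^N}\ \text{ for odd }N,\qquad
|R_N(z)|\le\ell(\theta)\max\left(\frac{|\gamma_N|}{|z|^N},\frac{|\gamma_{N+1}|}{|z|^{N+1}}\right)\ \text{ for even }N.
\]
\end{theorem}

Section \ref{section2} contains the proof of Theorem \ref{thm1}. The upper bounds of Theorems \ref{thm2}, \ref{thm4} and \ref{thm5} are derived in Section \ref{section3}. Section \ref{section4} deals with sharpness, that is, with \eqref{lower} and Theorem \ref{thm3}. The terminant inequalities that we need are proved in Appendix \ref{appendix}, which does not depend on the other sections.

\section{Proof of the representation for the remainders}\label{section2}

For $s>0$, put $\omega_n(s)=\Re\Gamma^\ast(is)$ if $n$ is odd, and $\omega_n(s)=-\Im\Gamma^\ast(is)$ if $n$ is even. We start from the following facts, which Nemes \cite[Section 2]{Nemes} derived from Boyd's resurgence formulas. For $k\ge1$, the numbers $(-1)^k\gamma_{2k-1}$ and $(-1)^{k+1}\gamma_{2k}$ are non-negative. For $n\geq1$,
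\begin{equation}\label{gamma}
|\gamma_n|=\frac1\pi\int_0^{+\infty}s^{n-1}e^{-2\pi s}\omega_n(s)\,ds.
\end{equation}
For $\Re(z)>0$, the identities \eqref{rep} hold with $\Theta_n(z)$ defined by
\begin{equation}\label{Theta0}
|\gamma_n|\Theta_n(z)=\frac1\pi\int_0^{+\infty}\frac{s^{n-1}e^{-2\pi s}\omega_n(s)}{1+(s/z)^2}\,ds.
\end{equation}
It remains to bring \eqref{Theta0} to the form \eqref{Theta}, for which we use the lemma below.

\begin{lemma}\label{lemma1}
There are functions $\alpha$ and $\beta$ on $(0,+\infty)$, continuous and positive away from the multiples of $2\pi$, such that
\begin{equation}\label{laplace}
\Gamma^\ast(is)=\sqrt s\int_0^{+\infty}e^{-s\tau}\left(\alpha(\tau)-i\beta(\tau)\right)d\tau
\end{equation}
for all $s>0$. Moreover, $\alpha(\tau)\sim(\pi\tau)^{-1/2}$ as $\tau\to0+$.
\end{lemma}

The substitution used in the proof is classical. It expresses the Borel transform of $z^{-1/2}\Gamma^\ast(z)$ through two branches of the Lambert function; see Borwein and Corless \cite{Borwein} and Sauzin \cite{Sauzin}. What we add is the positivity along the singular direction.

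\begin{proof}
Consider Szeg\H{o}'s curve $|we^{1-w}|=1$ \cite{Szego}. With $w=1+x+iy$, its equation is
\begin{equation}\label{curve}
y^2=e^{2x}-(1+x)^2.
\end{equation}
The part with $x\le0$ is a simple loop $\mathscr S$ around the origin, which we traverse anticlockwise from $w=1$ back to $w=1$. Let $\mathscr T$ be the part with $x\ge0$ and $y\le0$, which runs from $1$ to infinity. On both paths,
\[
1-w+\log w=i\tau,\qquad\tau=\arg w-\Im(w),\qquad\frac{dw}w=\frac{i\,d\tau}{1-w},
\]
where $\arg w$ varies continuously from $0$. The derivative of $1-w+\log w$ vanishes only at $w=1$, so $\tau$ is strictly monotonic on each path. It increases from $0$ to $2\pi$ on $\mathscr S$, and from $0$ to $+\infty$ on $\mathscr T$. Let $w_-(\tau)$ and $w_+(\tau)$ be the resulting parametrisations of $\mathscr S$ and $\mathscr T$, and extend $w_-$ with period $2\pi$. Expanding about $w=1$, we find
\begin{equation}\label{local}
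1-w_\mp(\tau)\sim\pm e^{-\frac\pi4i}\sqrt{2\tau}\quad\text{as }\tau\to0+.
\end{equation}
In the same way, $1/(1-w_-)$ has inverse square root singularities at the other multiples of $2\pi$. The function $1/(1-w_+)$ is bounded for $\tau\ge1$.

Let $0<\arg z<\frac\pi2$. Euler's integral gives
\[
\sqrt{\frac{2\pi}z}\,\Gamma^\ast(z)=\int_0^{+\infty}w^{z-1}e^{z(1-w)}dw
=\left(\frac1{e^{2\pi iz}-1}\int_{\mathscr S}+\int_{\mathscr T}\right)w^{z-1}e^{z(1-w)}dw.
\]
Indeed, collapsing $\mathscr S$ onto $[0,1]$ shows that the first term equals the integral over $[0,1]$. The ray $[1,+\infty)$ may be deformed into $\mathscr T$ because the integrand decays exponentially in the sector $-\frac\pi2\le\arg w\le0$. We pass to the variable $\tau$ and expand $(e^{2\pi iz}-1)^{-1}$ in a geometric series, to obtain
\[
\sqrt{\frac{2\pi}z}\,\Gamma^\ast(z)=-i\int_0^{+\infty}e^{iz\tau}v(\tau)\,d\tau,\qquad v(\tau)=\frac1{1-w_-(\tau)}-\frac1{1-w_+(\tau)}.
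\]
Both sides are analytic for $\Im(z)>0$, so we may put $z=is$. This gives \eqref{laplace} with the real functions $\alpha$ and $\beta$ defined by
\[
\alpha(\tau)-i\beta(\tau)=\frac{e^{-\frac\pi4i}}{\sqrt{2\pi}}\,v(\tau).
\]
The behaviour of $\alpha$ at the origin follows from \eqref{local}.

The positivity of $\alpha$ and $\beta$ is equivalent to $|\arg v(\tau)|<\frac\pi4$. On the curve \eqref{curve} we have $|1-w|^2=e^{2x}-1-2x$, and hence, for $w\neq1$,
\begin{equation}\label{third}
\frac1{1-w}-\frac13=\frac{-(e^{2x}-1+x)+3iy}{3|1-w|^2}.
\end{equation}
To compare the real and imaginary parts, set
\[
G(x)=(e^{2x}-1+x)^2-9y^2=e^{4x}+(2x-11)e^{2x}+10x^2+16x+10.
\]
Then $G(0)=G'(0)=G''(0)=0$, and $G'''(x)=16e^{2x}(4e^{2x}-4+x)$ has the sign of $x$. Therefore $G(x)>0$ for $x\ne0$. Since $e^{2x}-1+x$ also has the sign of $x$, it follows from \eqref{third} that both
\[
\frac1{1-w_-(\tau)}-\frac13\quad\text{and}\quad\frac13-\frac1{1-w_+(\tau)}
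\]
have arguments in $\left(-\frac\pi4,\frac\pi4\right)$. The same is then true of their sum $v(\tau)$.
\end{proof}

Put $\kappa_n=\alpha$ for odd $n$ and $\kappa_n=\beta$ for even $n$. By the lemma,
\[
\omega_n(s)=\sqrt s\int_0^{+\infty}e^{-s\tau}\kappa_n(\tau)\,d\tau>0,
\]
and in particular $\gamma_n\neq0$. We insert this into \eqref{Theta0} and change the order of integration, which is allowed because $\kappa_n$ is positive and $(1+(s/z)^2)^{-1}$ is bounded. By \eqref{Pi}, the result is
\begin{equation}\label{Theta1}
|\gamma_n|\Theta_n(z)=\frac{\Gamma\left(n+\frac12\right)}\pi\int_0^{+\infty}\frac{\kappa_n(\tau)}{(2\pi+\tau)^{n+\frac12}}\,\Pi_{n+\frac12}((2\pi+\tau)z)\,d\tau.
\end{equation}
This is \eqref{Theta} with the positive measure
\begin{equation}\label{mu}
d\mu_n(r)=\frac{2\Gamma\left(n+\frac12\right)}{|\gamma_n|}\,\frac{\kappa_n(2\pi(r-1))}{(2\pi r)^{n+\frac12}}\,dr.
\end{equation}
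The same computation applied to \eqref{gamma} shows that $\mu_n$ has total mass $1$. Finally, $\Pi_{n+\frac12}$ is bounded on closed subsectors of $|\arg w|<\pi$ (see Appendix \ref{appendix}). The integral \eqref{Theta} is therefore analytic in the cut plane, and \eqref{rep} holds there by analytic continuation. This proves Theorem \ref{thm1}.

\section{Proofs of the error bounds}\label{section3}

For $|\theta|<\frac\pi2$ and $r>0$, we have the elementary inequality
\begin{equation}\label{kernel}
\left|1+re^{\pm2i\theta}\right|^{-1}\le\ell(\theta),
\end{equation}
with equality for at most one value of $r$. By \eqref{Pi}, it gives $M_p(\theta)\le\ell(\theta)$. Theorem \ref{thm2} follows on inserting this bound, Lemma \ref{lemmaA} and \eqref{beyond} into \eqref{main}.

For the remaining bounds we need the modulus and the phase of $\Gamma^\ast(is)$. Let $\log\Gamma^\ast$ be the branch that is real on the positive axis, and put $\phi(s)=-\Im\log\Gamma^\ast(is)$. By the reflection formula,
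\begin{equation}\label{polar}
\Gamma^\ast(is)=\frac{e^{-i\phi(s)}}{\sqrt{1-e^{-2\pi s}}},\qquad s>0.
\end{equation}

\begin{lemma}\label{lemma2}
The function $\phi$ decreases from $\frac\pi4$ to $0$ on $(0,+\infty)$, and $s\phi(s)\le\frac18$.
\end{lemma}

\begin{proof}
Binet's formula states that $\log\Gamma^\ast(z)=\int_0^{+\infty}f(t)e^{-zt}t^{-1}dt$ for $\Re(z)>0$, where $f(t)=\frac12\coth\frac t2-\frac1t$. The derivative $f'$ is positive and integrable. It is decreasing by Lazarevi\'c's inequality $\cosh u<(u^{-1}\sinh u)^3$, $u>0$ (see \cite{Mitrinovic}). Differentiating and integrating by parts, we find
\[
(\log\Gamma^\ast)'(z)=-\frac1z\int_0^{+\infty}f'(t)e^{-zt}dt,
\]
and this extends to $z=is$ by continuity. Hence
\[
\phi'(s)=-\frac1s\int_0^{+\infty}f'(t)\sin(st)\,dt<0.
\]
The limits of $\phi$ follow from $\log\Gamma^\ast(z)=-\frac12\log(2\pi z)+o(1)$ as $z\to0$ and $\log\Gamma^\ast(z)\to0$ as $z\to\infty$. Finally, as in the proof of \cite[Lemma 2.1]{Nemes}, Stieltjes's formula gives
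\[
\phi(s)=\int_0^{+\infty}\frac{2st}{(s^2+t^2)^2}\,\frac{\{t\}-\{t\}^2}{2}\,dt,
\]
where $\{t\}$ is the fractional part of $t$. The second factor is at most $\frac18$, and the first has integral $\frac1s$.
\end{proof}

\subsection{Bounds of Boyd's type}
Let $N\ge2$ and $|\theta|\le\frac\pi2$. Define the real numbers $a_N$, $b_N$ and $m_N$ by
\[
a_N-ib_N=\frac1\pi\int_0^{+\infty}s^{N-1}e^{-2\pi s}\Gamma^\ast(is)\,ds,\qquad m_N=\frac{(1+\zeta(N))\Gamma(N)}{(2\pi)^{N+1}}.
\]
By \eqref{gamma}, $a_N=|\gamma_N|$ for odd $N$ and $b_N=|\gamma_N|$ for even $N$. From \eqref{polar} and the inequality $2(1-q)^{-1/2}\le1+(1-q)^{-1}$, $0<q<1$, we recover Boyd's estimate
\[
\frac1\pi\int_0^{+\infty}s^{N-1}e^{-2\pi s}|\Gamma^\ast(is)|\,ds\le m_N.
\]
Together with Lemma \ref{lemma2}, this shows that
\begin{equation}\label{ab}
0<b_N\le a_N,\qquad a_N^2+b_N^2\le m_N^2,\qquad b_{N+1}\le\tfrac18m_N.
\end{equation}

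Put $p=N+\frac12$ and $\Sigma_p(w)=\frac pw\Pi_{p+1}(w)$. For $n=N+1$, formula \eqref{Theta1} can be written as
\[
\frac{|\gamma_{N+1}|}z\Theta_{N+1}(z)=\frac{\Gamma(p)}\pi\int_0^{+\infty}\frac{\kappa_{N+1}(\tau)}{(2\pi+\tau)^p}\,\Sigma_p((2\pi+\tau)z)\,d\tau.
\]
By \eqref{laplace}, the weights here and in \eqref{Theta1} with $n=N$ have total masses $a_N$ and $b_N$, in an order that depends on the parity of $N$. Since $b_N\le a_N$, Lemma \ref{lemmaA} and \eqref{rep} give in both cases
\[
|z^NR_N(z)|,\,|z^N\widetilde R_N(z)|\le\sqrt{\frac\pi8}\,S_N,\qquad S_N=a_N\sqrt{N+4}+b_N\sqrt{N+1}.
\]
To prove \eqref{oneterm}, we check that $S_N\le m_N\sqrt{N+7}$.

For $N=2$, this is the Cauchy--Schwarz inequality. For $N=3$, we have $a_3=\frac{139}{51840}$ and $0.948<a_3/m_3<0.949$. Hence $b_3/m_3<0.319$ by \eqref{ab}, and $S_3/m_3<3.15<\sqrt{10}$. For $N\ge4$, we use
\[
\frac{S_N^2}{m_N^2}\le N+4+2\sqrt{(N+1)(N+4)}\,\frac{b_N}{m_N}
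\]
and show that the last term is less than $3$. For $N=4$, this follows from $b_4/m_4=|\gamma_4|/m_4<0.19$. For $N\ge5$, by \eqref{ab}, the last term is at most
\[
\frac\pi2\,\frac{\sqrt{(N+1)(N+4)}}{N-1}\,\frac{1+\zeta(N-1)}{1+\zeta(N)}\le\frac{\pi\sqrt{54}}8\left(1+\frac{\zeta(4)-\zeta(5)}2\right)<2.96.
\]
This proves \eqref{oneterm}.

We turn to \eqref{None}. The functions $zR_1(z)$ and $z\widetilde R_1(z)$ are analytic in the right half-plane and continuous on its closure, including $0$ and $\infty$. By the maximum principle and symmetry, it suffices to consider $z=is$ with $s>0$. Write $|\Gamma^\ast(is)|=1+h$ with $h>0$. Then $|\widetilde R_1(is)|=|R_1(is)|/(1+h)$, and
\[
|R_1(is)|^2=h^2+4(1+h)\sin^2\frac{\phi(s)}2\le h^2+(1+h)\phi(s)^2.
\]
By \eqref{polar}, $2\pi s=\log\left(1+\frac1{h(h+2)}\right)$. Since $\log(1+u)\le u/\sqrt{1+u}$ for $u>0$, we get
\[
(2\pi sh)^2\le\frac1{h^2+4h+5+2/h}\le\frac1{5+4\sqrt2},
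\]
so that $sh<0.049$. Lemma \ref{lemma2} now yields
\[
s^2|R_1(is)|^2\le0.049^2+\frac1{64}+0.049\cdot\frac18\cdot\frac\pi4<0.023<\left(\frac3{2\pi^2}\right)^2,
\]
which proves \eqref{None}.

\subsection{Bounds by a single term}
We now prove Theorem \ref{thm5}. By symmetry we may assume that $0\le\theta\le\frac\pi3$. We use the fact that $|w_1-w_2|\le\max(|w_1|,|w_2|)$ whenever the arguments of $w_1$ and $w_2$ differ by at most $\frac\pi3$.

If $N$ is odd, then $\gamma_N$ and $\gamma_{N+1}$ have opposite signs. With $u=s/z$, formulas \eqref{rep} and \eqref{Theta0} give
\[
|z^N\widetilde R_N(z)|=\frac1\pi\left|\int_0^{+\infty}s^{N-1}e^{-2\pi s}\omega_N(s)\frac{1-u\tan\phi(s)}{1+u^2}\,ds\right|.
\]
Since $0<\tan\phi(s)<1$, we have $|1-u\tan\phi(s)|\le\max(1,|u|^2)$. The fraction is therefore bounded in modulus by the larger of $|1+u^2|^{-1}$ and $|1+u^{-2}|^{-1}$. The first bound of the theorem follows from \eqref{kernel} and \eqref{gamma}.

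If $N$ is even, then $\gamma_N$ and $\gamma_{N+1}$ have the same sign. As $|\Theta_n(z)|\le\ell(\theta)$, it is enough to show that the arguments of $\Theta_N(z)$ and $\Theta_{N+1}(z)/z$ differ by at most $\theta$. Write \eqref{Theta0} as $\Theta_n(z)=\int_0^{+\infty}g_n(s)(1+(s/z)^2)^{-1}ds$, where $g_n>0$. This shows that $0\le\arg\Theta_n(z)\le2\theta$. After symmetrising, it also gives
\[
\Im\left(\Theta_{N+1}(z)\overline{\Theta_N(z)}\right)=\frac{\sin(2\theta)}{2|z|^2}\int_0^{+\infty}\!\!\int_0^{+\infty}\frac{(s^2-t^2)\left(g_{N+1}(s)g_N(t)-g_{N+1}(t)g_N(s)\right)}{|1+(s/z)^2|^2\,|1+(t/z)^2|^2}\,ds\,dt.
\]
The ratio $g_{N+1}(s)/g_N(s)$ is a positive multiple of $s\cot\phi(s)$, which increases by Lemma \ref{lemma2}. The integrand is thus non-negative, and so $0\le\arg\Theta_{N+1}(z)-\arg\Theta_N(z)\le2\theta$. Subtracting $\theta$ completes the proof.

\section{The sharpness of the error bounds}\label{section4}

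\subsection{On and beyond the Stokes lines}
For $0<\arg z<\pi$, the reflection formula reads $1/\Gamma^\ast(ze^{-\pi i})=(1-e^{2\pi iz})\Gamma^\ast(z)$. Therefore
\begin{equation}\label{reflection}
R_N(z)-\widetilde R_N(ze^{-\pi i})=e^{2\pi iz}\Gamma^\ast(z).
\end{equation}
At $z=\frac{iN}{2\pi}$ we have $ze^{-\pi i}=\bar z$ and $|\Gamma^\ast(z)|>1$, so that $|R_N(z)|+|\widetilde R_N(z)|>e^{-N}$. At the same point, the right-hand side of \eqref{lower} equals
\[
\frac12e^{-N}\Gamma^\ast(N)\sqrt{1-\frac1{6N}}.
\]
This is less than $\frac12e^{-N}$ because $\Gamma^\ast(N)<e^{1/(12N)}$. Hence \eqref{lower} holds, and the proof of Theorem \ref{thm4} is complete.

We shall need the relative sizes of consecutive coefficients. Since $\Re\Gamma^\ast(is)\to1$ as $s\to+\infty$, formula \eqref{gamma} gives the known relation $|\gamma_n|\sim2\Gamma(n)/(2\pi)^{n+1}$ for large odd $n$. By Lemma \ref{lemma2}, $s\tan\phi(s)\le\frac4\pi s\phi(s)\le\frac1{2\pi}$. Thus, for odd $n\ge3$,
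\begin{equation}\label{ratios}
|\gamma_{n+1}|\le\frac{|\gamma_n|}{2\pi},\qquad|\gamma_{n-1}|\le\frac{|\gamma_{n-2}|}{2\pi}=\mathcal{O}\left(\frac{|\gamma_n|}{n^2}\right).
\end{equation}

The exponential growth of $K_n(\theta)$ in the left half-plane cannot be avoided. Fix $\frac\pi2<\theta<\pi$, let $n$ be the odd one of $N$ and $N+1$, and take $|z|=n/(2\pi\sin\theta)$. Then $|\gamma_n|/|z|^n\sim\sqrt{2/(\pi n)}\,e^{-n}\sin^n\theta$ as $N\to+\infty$. By \eqref{reflection}, \eqref{ratios} and Theorem \ref{thm2} at the point $ze^{-\pi i}$, we have $|R_N(z)|\sim e^{-n}$. The right-hand side of \eqref{explicit} is asymptotic to $e^{-n}\sqrt{\csc\theta}$, so it has the correct order of magnitude.

\subsection{The best factor on a ray}
In this subsection we prove Theorem \ref{thm3}. We fix $|\theta|\le\frac\pi2$, assume that $p\geq\frac32$, and abbreviate $M_p(\theta)$ to $M_p$. All implied constants are absolute.

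Along the ray, $\Pi_p(w)$ tends to $0$ at the origin and to $1$ at infinity. Hence $M_p\ge1$, and if $M_p>1$, the supremum is attained at some point $w_p$. By \eqref{kernel} and its case of equality, $M_p=1$ for $|\theta|\le\frac\pi4$, and $M_p<\ell(\theta)$ for $\frac\pi4<|\theta|<\frac\pi2$. For $|\theta|=\frac\pi2$, formula \eqref{connection} and Lemma \ref{lemmaA} give
\[
\frac1{\Gamma^\ast(p)}\sqrt{\frac{\pi p}8}=\Im\Pi_p(ip)\le M_p\le\sqrt{\frac\pi8\left(p+\frac72\right)}.
\]
This proves the last sentence of the theorem.

Next, we have
\begin{equation}\label{beta}
\Pi_p(w)=\int_1^{+\infty}\Pi_{p+1}(wr)\,\frac{p\,dr}{r^{p+1}}.
\end{equation}
This follows from \eqref{Pi} and Fubini's theorem for $|\arg w|<\frac\pi2$, and by dominated convergence on the boundary. Thus $M_p\le M_{p+1}$, and \eqref{main} gives the upper bound in \eqref{optimal}.

For the lower bound, we first show that averaging near the maximum costs little.

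\begin{lemma}\label{lemma3}
If $M_p>1$ and $\nu$ is a probability measure on $(1,+\infty)$, then
\[
\left|\int_1^{+\infty}\Pi_p(w_pr)\,d\nu(r)\right|\ge M_p-\mathcal{O}\left(p^{3/2}\right)\int_1^{+\infty}\log^2r\,d\nu(r).
\]
\end{lemma}

\begin{proof}
We have $\cos^p(p^{-1/2})\ge\left(1-\frac1{2p}\right)^p\ge\frac12$. By Lemma \ref{lemmaA} and \eqref{beyond}, the analytic function $F(x)=\Pi_p(w_pe^x)$ is therefore $\mathcal{O}(\sqrt p)$ in the strip $|\Im(x)|\le p^{-1/2}$. Cauchy's estimate gives $F''(x)=\mathcal{O}(p^{3/2})$ for real $x$. Choose $\varepsilon$ of modulus $1$ with $\varepsilon F(0)=M_p$. On the real line, $\Re(\varepsilon F)$ has a maximum at $0$, so its derivative vanishes there. Hence $\Re(\varepsilon F(x))\ge M_p-\mathcal{O}(p^{3/2})x^2$. It remains to put $x=\log r$ and integrate.
\end{proof}

For the measure in \eqref{beta}, the integral of $\log^2r$ is $2/p^2$. Lemma \ref{lemma3}, with $p+1$ in place of $p$, therefore gives
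\begin{equation}\label{step}
M_{p+1}\le M_p+\mathcal{O}(p^{-1/2}),
\end{equation}
the case $M_{p+1}=1$ being trivial.

In proving the lower bound in \eqref{optimal}, we may assume that $N$ is large, since $M_{N+\frac32}=\mathcal{O}(\sqrt N)$. Let $n$ be the odd and $m$ the even one of $N$ and $N+1$, and put $p=n+\frac12$. By \eqref{step}, it suffices to prove that
\begin{equation}\label{goal}
C_N(\theta),\,\widetilde C_N(\theta)\ge M_p-\mathcal{O}(p^{-1/2}).
\end{equation}
Letting $z\to\infty$ shows that both constants are at least $1$. We may therefore suppose that $M_p>1+p^{-1/2}$.

Take $z=w_p/(2\pi)$, and let $\rho=|\gamma_mz^{-m}|/|\gamma_nz^{-n}|$. By \eqref{rep},
\begin{equation}\label{test}
C_N(\theta),\,\widetilde C_N(\theta)\ge\frac{|\Theta_n(z)|-\rho|\Theta_m(z)|}{1+\rho}\ge|\Theta_n(z)|-2\rho M_{N+\frac32}.
\end{equation}
Since $\alpha(\tau)\sim(\pi\tau)^{-1/2}$ as $\tau\to0+$, formula \eqref{mu} and Watson's lemma give
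\[
\int_1^{+\infty}\log^2r\,d\mu_n(r)=\frac{\int_0^{+\infty}x^2\alpha(2\pi(e^x-1))e^{-(p-1)x}dx}{\int_0^{+\infty}\alpha(2\pi(e^x-1))e^{-(p-1)x}dx}=\mathcal{O}(p^{-2}).
\]
Hence $|\Theta_n(z)|\ge M_p-\mathcal{O}(p^{-1/2})$ by Lemma \ref{lemma3}. Also $M_{N+\frac32}=\mathcal{O}(M_p)$ by \eqref{step}. Thus \eqref{goal} follows from \eqref{test} once we show that $\rho M_p=\mathcal{O}(p^{-1/2})$.

If $m=n+1$, then $\rho\le1/|w_p|$ by \eqref{ratios}. Lemma \ref{lemmaA} gives
\[
\rho M_p\le\frac{|\Pi_p(w_p)|}{|w_p|}=\frac{|\Sigma_{p-1}(w_p)|}{p-1}=\mathcal{O}(p^{-1/2}).
\]
If $m=n-1$, then $\rho=\mathcal{O}(|w_p|p^{-2})$ by \eqref{ratios}. From \eqref{Pi},
\[
1-\Pi_p(w)=\frac pw\Sigma_{p+1}(w)=\frac{p(p+1)}{w^2}\Pi_{p+2}(w).
\]
By Lemma \ref{lemmaA}, it follows that
\[
(M_p-1)|w_p|=\mathcal{O}(p^{3/2})\quad\text{and}\quad(M_p-1)|w_p|^2=\mathcal{O}(p^{5/2}).
\]
As $M_p-1>p^{-1/2}$, the second estimate gives $|w_p|=\mathcal{O}(p^{3/2})$. Adding the first, we obtain $M_p|w_p|=\mathcal{O}(p^{3/2})$, and again $\rho M_p=\mathcal{O}(p^{-1/2})$. This completes the proof of Theorem \ref{thm3}.

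\appendix

\section{Estimates for the basic terminant}\label{appendix}

Let $p\ge\frac32$. In terms of the incomplete gamma function, Dingle's other basic terminant is
\begin{equation}\label{Lambda}
\Lambda_p(w)=w^pe^w\Gamma(1-p,w)=\frac1{\Gamma(p)}\int_0^{+\infty}\frac{t^{p-1}e^{-t}}{1+t/w}\,dt,
\end{equation}
where the integral is valid for $|\arg w|<\pi$. It satisfies $\Lambda_p'(w)=(1+p/w)\Lambda_p(w)-1$. In closed subsectors of $|\arg w|<\frac{3\pi}2$, it tends to $0$ as $w\to0$ and to $1$ as $w\to\infty$ (see \cite[Chapter 8]{NIST}). By partial fractions,
\[
\Pi_p(w)=\frac{\Lambda_p(we^{\frac\pi2i})+\Lambda_p(we^{-\frac\pi2i})}2,\qquad
\Sigma_p(w)=\frac pw\Pi_{p+1}(w)=\frac{\Lambda_p(we^{\frac\pi2i})-\Lambda_p(we^{-\frac\pi2i})}{2i}.
\]
In closed subsectors of $|\arg w|<\pi$, both functions therefore have finite limits at $0$ and $\infty$, and are bounded.

When $\arg w$ increases through $\frac\pi2$, the pole $t=-iw$ crosses the path in \eqref{Pi}. The residue theorem gives
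\begin{equation}\label{connection}
\Pi_p(w)=\Pi_p(we^{-\pi i})+\frac{\pi i}{\Gamma(p)}\left(we^{-\frac\pi2i}\right)^pe^{iw}.
\end{equation}
Maximising the modulus of the last term along a ray and using $\Gamma^\ast(p)>1$, we obtain the known estimate (cf. \cite{NemesHur})
\begin{equation}\label{beyond}
M_p(\theta)\le M_p(\pi-|\theta|)+\sqrt{\frac{\pi p}2}\,|\csc\theta|^p,\qquad\frac\pi2<|\theta|<\pi.
\end{equation}

In the closed right half-plane, it is shown in \cite{NemesHur} that $|\Pi_p(w)|\le1+\frac12\chi(p)$, where $\chi(p)=\sqrt\pi\,\Gamma\left(\frac p2+1\right)/\Gamma\left(\frac p2+\frac12\right)>\sqrt{\pi p/2}$. This bound exceeds the true supremum by $1+o(1)$ for large $p$. The following lemma reduces the excess to $\mathcal{O}(p^{-1/2})$.

\begin{lemma}\label{lemmaA}
For $p\ge\frac32$ and $|\arg w|\le\frac\pi2$, we have
\[
|\Pi_p(w)|^2\le\frac\pi8\left(p+\frac72\right)\quad\text{and}\quad|\Sigma_p(w)|^2\le\frac\pi8\left(p+\frac12\right).
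\]
\end{lemma}

\begin{proof}
By the maximum principle and symmetry, we may take $w=iy$ with $y>0$. Write $\Lambda_p(ye^{\pi i})=A(y)+iB(y)$ with $A$ and $B$ real, and put $H(y)=\Lambda_p(y)$. Then
\[
4|\Pi_p(iy)|^2=(A+H)^2+B^2,\qquad4|\Sigma_p(iy)|^2=(A-H)^2+B^2.
\]
We use the notation
\[
\lambda=\frac yp,\quad\eta=\sqrt{2(\lambda-1-\log\lambda)},\quad E=(\lambda e^{1-\lambda})^p=e^{-p\eta^2/2},\quad D=E\int_0^{\eta\sqrt p}e^{u^2/2}du.
\]
Up to sign, $\eta$ is Temme's variable for the incomplete gamma function \cite{Temme}.

\emph{Step 1: the functions $B$ and $H$.} By \eqref{connection},
\begin{equation}\label{B}
0<B=\frac{\pi y^pe^{-y}}{\Gamma(p)}\le\sqrt{\frac{\pi p}2}\,E.
\end{equation}
By \eqref{Lambda}, $H/y$ and $(1-H)/p$ are the means of $1/(y+t)$ under the gamma distributions with parameters $p$ and $p+1$. Jensen's inequality gives
\begin{equation}\label{H}
\frac\lambda{\lambda+1}\le H\le1-\frac1{\lambda+1+1/p}\le1-\frac1{\lambda+\frac53}.
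\end{equation}

\emph{Step 2: the value $A(p)$.} From the definition of the incomplete gamma function,
\[
A(p)+iB(p)=-p\int_1^{\infty e^{-\pi i}}e^{-p(1-u+\log u)}du.
\]
We integrate along the steepest descent path $u=1-x-it$, where $x=1-t\cot t$ and $0<t<\pi$. On it, $\sigma=1-u+\log u=x+\log(t/\sin t)$ is real and increases from $0$ to $+\infty$. Differentiation gives $tx'(t)=x^2+t^2-x$ and $t\sigma'(t)=x^2+t^2$, whence
\[
A(p)=p\int_0^{+\infty}e^{-p\sigma}\left(1-\frac x{x^2+t^2}\right)d\sigma.
\]
The Taylor series $x=\frac13t^2+\frac1{45}t^4+\cdots$ has non-negative coefficients. Hence $t^2\le3x$ and $tx'(t)\ge2x$, so that $3x\le x^2+t^2\le x^2+3x$. As $x\le\sigma$, the bracket lies between $\frac23$ and $1-\frac1{3+\sigma}$. By Jensen's inequality,
\[
\frac23\le A(p)\le1-\frac1{3+1/p}\le\frac8{11}.
\]

\emph{Step 3: the function $A$.} The differential equation for $\Lambda_p$ gives $A'=1-(1-p/y)A$, that is, $\frac d{dy}(A/E)=1/E$. Therefore
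\begin{equation}\label{Aformula}
A(y)=EA(p)+pE\int_0^\eta\frac\mu{\mu-1}\,\xi e^{p\xi^2/2}d\xi,
\end{equation}
where $\mu$ lies between $1$ and $\lambda$ and satisfies $\mu-1-\log\mu=\frac12\xi^2$. Note that
\[
pE\int_0^\eta e^{p\xi^2/2}d\xi=\sqrt p\,D\quad\text{and}\quad pE\int_0^\eta\xi e^{p\xi^2/2}d\xi=1-E.
\]
If $\mu<1$, then
\[
\frac{\xi^2}2=\int_\mu^1\left(\frac1t-1\right)dt\le\int_\mu^1\left(\frac1t-1\right)\frac{dt}{t^2}=\frac12\left(\frac1\mu-1\right)^2,
\]
so that $-\frac1\xi\le\frac\mu{\mu-1}<0$. If $\mu>1$, then $\mu-1\ge q$, where $q=\xi+\frac13\xi^2$. Indeed, $q-\log(1+q)\le\frac12\xi^2$, because the derivative of the left-hand side is $\xi\left(1+\xi+\frac29\xi^2\right)/\left(1+\xi+\frac13\xi^2\right)\le\xi$. In this case, therefore,
\[
1<\frac\mu{\mu-1}\le1+\frac1\xi-\frac1{3+\xi}.
\]
If in addition $\mu\le3$, then $\xi<\frac32$ and the right-hand side is less than $\frac79+\frac1\xi$. Inserting these bounds and those of Step 2 into \eqref{Aformula}, we obtain
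\begin{align}
\tfrac23E-\sqrt p\,D\le A&\le\tfrac8{11}E&&\text{if }\lambda\le1,\label{A1}\\
\tfrac23\le A&\le1+\sqrt p\,D&&\text{if }\lambda\ge1,\label{A2}\\
A&\le\tfrac8{11}E+\tfrac79(1-E)+\sqrt p\,D&&\text{if }1\le\lambda\le3.\label{A3}
\end{align}

\emph{Step 4: combining real and imaginary parts.} We write $D^2$ as twice a double integral over a triangle, and use the inequality $E^{1-t^2}\le(1-t^2)E+t^2$. This gives
\[
D^2=2\int_0^1\frac{E^{1-t^2}-E^2}{1+t^2}\,dt\le2(1-E)\int_0^1\frac{E+t^2}{1+t^2}\,dt=\frac\pi2(1-E^2)(1-\delta),
\]
where $\delta=\frac{2(\pi-2)}{\pi(1+E)}\in(0,1)$. For any $c\ge0$, the Cauchy--Schwarz inequality gives $(c+\sqrt p\,D)^2\le c^2/\delta+pD^2/(1-\delta)$. Together with \eqref{B}, this yields
\begin{equation}\label{combine}
(c+\sqrt p\,D)^2+B^2\le\frac\pi2\left(p+\frac{c^2(1+E)}{\pi-2}\right).
\end{equation}

\emph{Step 5: the bound for $\Pi_p$.} The function $U(y)=\Pi_p(iy)$ satisfies $U'=H-(1-1/\lambda)U$. There is nothing to prove if $\sup|U|\le\frac65$. Otherwise the supremum is attained, and at that point $(1-1/\lambda)|U|^2=H\,\Re(U)$. If $\lambda\ge3$ there, then \eqref{H} would give
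\[
|U|\le\frac{\lambda H}{\lambda-1}\le\frac{\lambda(\lambda+1)}{(\lambda-1)(\lambda+2)}\le\frac65,
\]
a contradiction. We may thus assume that $\lambda\le3$. Since $3.9<\frac72(\pi-2)$, by \eqref{combine} it suffices to find $c\geq0$ with
\[
|A+H|\le c+\sqrt p\,D\quad\text{and}\quad c^2(1+E)\le3.9.
\]
For $\lambda\le1$, the bounds \eqref{H} and \eqref{A1} allow $c=\frac8{11}+\frac58$, and $2c^2<3.7$. For $1\le\lambda\le3$, we use $\lambda+\frac53\le\frac83e^{\frac38(\lambda-1)}$ to find
\[
\left(\lambda+\tfrac53\right)E\le\tfrac83\left(\lambda e^{\frac34(1-\lambda)}\right)^{3/2}\le\tfrac83\left(\tfrac43e^{-\frac14}\right)^{3/2}<3.
\]
Hence $H\le1-\frac13E$ by \eqref{H}. By \eqref{A2} and \eqref{A3}, we may take $c=\frac{16}9-\frac{38}{99}E$. The three numbers $c$, $c$ and $\frac{76}{99}(1+E)$ have arithmetic mean $\frac{428}{297}$, and so
\[
c^2(1+E)\le\frac{99}{76}\left(\frac{428}{297}\right)^3<3.9.
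\]

\emph{Step 6: the bound for $\Sigma_p$.} Since $\pi-2>1$, by \eqref{combine} it suffices to show that $|A-H|\le\frac12+\sqrt p\,D$. For $\lambda\ge1$, this follows from \eqref{A2} and $\frac12\le H\le1$.

Let $\lambda\le1$. Then $A-H\le\frac8{11}E-\frac\lambda{\lambda+1}$. For $\lambda\ge\frac13$, this is at most $\frac8{11}-\frac14<\frac12$. For $\lambda\le\frac13$, it is less than $\frac12$ because $E\le\frac13e^{2/3}<\frac23$. In the other direction, $H-A\le H-\frac23E+\sqrt p\,D$. If $\lambda\le1-\frac1p$, then $H\le\frac12$ by \eqref{H}. Otherwise,
\[
E\ge e\left(1-\frac1p\right)^p\ge\frac e{3^{3/2}}>\frac12,
\]
and $H-\frac23E\le\frac58-\frac13<\frac12$.
\end{proof}

Lemma \ref{lemmaA} also applies to the series for $\log\Gamma^\ast(z)$. By \cite[Theorem 1.1 and Section 4]{NemesHur}, the remainder after $N-1$ terms of that series is the first neglected term times
\[
\frac1{\zeta(2N)}\sum_{k=1}^\infty\frac{\Pi_{2N-1}(2\pi kz)}{k^{2N}}.
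\]
For $N\ge2$ and $|\arg z|\le\frac\pi2$, the modulus of this factor is therefore at most $\frac14\sqrt{\pi(4N+5)}$. This is smaller than both Brent's $1+\sqrt{\pi N}$ \cite{Brent} and the factor $1+\frac12\chi(2N-1)$ from \cite{NemesHur}.

\end{document}
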